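\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\St}{\operatorname{St}}

\title[Formality of symplectic line arrangements]{Formality and homotopy types of symplectic line arrangement complements}
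\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sugawara showed that the complement of a symplectic line arrangement is minimal and has the Orlik--Solomon algebra as its cohomology ring.
We determine for how many lines this algebra is always a rational model of the complement.
For at most eight lines, the complement is formal, and the combinatorial type determines it up to homeomorphism.
For any larger number of lines, a single combinatorial type has infinitely many symplectic realizations whose complements are non-formal and pairwise non-homotopy equivalent, even rationally.
We also construct a pseudoline arrangement whose Salvetti complex is not formal, which answers a question raised by Deshpande.
\end{abstract}

\maketitle

\section{Introduction}
The complement of a complex line arrangement is formal \cite{bri}, and its cohomology ring is the Orlik--Solomon algebra \cite{orl-sol}.
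Hence the combinatorial type determines its rational homotopy type, and in particular the Malcev Lie algebra of its fundamental group.
The group itself is not determined \cite{ryb}.

Ruberman and Starkston \cite{rub-sta} introduced topological and symplectic line arrangements, in which lines are replaced by embedded spheres in $\bC P^2$.
Sugawara \cite[Theorems 1.1--1.4]{sug} proved the following about their complements.
The cohomology ring is always the Orlik--Solomon algebra.
In the symplectic case, the complement has the homotopy type of a minimal CW complex.
Finally, each realizable combinatorial type with at least two lines has infinitely many topological realizations with pairwise non-homotopy equivalent complements.
These families come from tying $2$-knots into a line. Large knots destroy minimality, so the construction gives no infinite family of symplectic arrangements.

This leaves two questions about symplectic line arrangements.
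Is the Orlik--Solomon algebra a rational model of the complement, and not only its cohomology?
Can one combinatorial type have infinitely many different complements?
We answer both, with the exact threshold on the number of lines.
Write $U(\cA)$ for the complement of $\cA$.

\begin{theorem}\label{thm:main_eight}
Let $\cA$ be a symplectic line arrangement with at most eight lines.
Then $U(\cA)$ is homeomorphic to the complement of a complex line arrangement of the same combinatorial type, and its homeomorphism type depends only on that combinatorial type.
In particular, $U(\cA)$ is formal.
\end{theorem}

Uniqueness up to isotopy was known for at most six lines \cite[Section 5]{gol-sta}, and when no line contains three multiple points \cite[Proposition 4.1]{sta}.
The method of Golla and Starkston applies to every type in Theorem \ref{thm:main_eight} except that of MacLane, for which we use a fixed point theorem of Brouwer.
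Our second result shows that the bound eight is optimal.

\begin{theorem}\label{thm:main_nine}
For every $N\geq 9$, there are symplectic line arrangements $\cA^{(1)},\cA^{(2)},\dots$ of $N$ lines with the following properties.
\begin{enumerate}[(1)]
\item They all have the combinatorial type of the Pappus arrangement together with $N-9$ generic lines.
\item None of the complements $U(\cA^{(k)})$ is formal.
\item The Malcev Lie algebras of the groups $\pi_1(U(\cA^{(k)}))$ are pairwise non-isomorphic. In particular, the complements are pairwise non-homotopy equivalent.
\end{enumerate}
\end{theorem}

By Sugawara's theorems, these complements are all minimal and have the same cohomology ring.
The arrangements are obtained by braiding three lines along an annulus.
Such twisting goes back to Moishezon \cite{moi}, Fintushel--Stern \cite{fin-ste} and Auroux--Donaldson--Katzarkov \cite{adk}, who applied it to cuspidal curves and to tori.
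Recently Baykur \cite{bay} used a related twisting to produce infinitely many Stein fillings of a planar contact manifold.
What is new here is a place to twist inside a line arrangement, and a rational invariant that detects the twist.

The symplectic arrangements closest to complex ones are the complexifications of pseudoline arrangements.
Deshpande \cite{des} raised the question whether the Salvetti complex of a non-realizable oriented matroid is formal.
Delucchi and Falk \cite{del-fal} showed that its fundamental group need not be an arrangement group, but their argument uses only the cohomology ring.
Non-formal complements are known for real planes in $\bR^4$ with intersections of both signs, see \cite{dps}; these are not complexifications.
We answer the question in the negative.

\begin{theorem}\label{thm:main_pseudo}
There is an arrangement of $45$ pseudolines in $\bR P^2$ such that the Salvetti complex of its oriented matroid is not formal.
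In fact, the fundamental group of this complex is not $1$-formal.
The same holds for the complement of a symplectic complexification of the arrangement.
\end{theorem}

The arrangement contains five concurrent lines, any four of which are forced to behave like a harmonic quadruple.
The contradiction with formality is modelled on the constant term in the five-term relation of the Rogers dilogarithm (compare \cite{gel-mac}), although the proof uses only the Baker--Campbell--Hausdorff formula in degree three.
We do not claim that $45$ is optimal.
We also do not decide whether a non-symplectic arrangement of fewer than nine lines can have a non-formal complement.

Section \ref{sec:prelim} fixes the terminology and defines the invariant used to measure non-formality.
Theorems \ref{thm:main_eight}, \ref{thm:main_nine} and \ref{thm:main_pseudo} are proved in Sections \ref{sec:eight}, \ref{sec:nine} and \ref{sec:pseudo}, respectively. These three sections are independent of each other.

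\vspace{3mm}

\textbf{Convention.}
Homology groups and Lie algebras are taken over $\bQ$.
Paths are composed from left to right.
The lower central series of a group $G$ is $G=\gamma_1G\supset\gamma_2G\supset\cdots$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symplectic line arrangements}

\begin{definition}
A \textit{symplectic line arrangement} $\cA$ is a finite set of embedded spheres in $\bC P^2$, called lines, which represent $[\bC P^1]$ and are $J$-holomorphic for one almost complex structure $J$ compatible with the Fubini--Study form.
\end{definition}

Two lines meet once, transversally and positively.
The \textit{combinatorial type} records which lines pass through each intersection point $P$.
We write $m_P$ for their number, and call $P$ a \textit{multiple point} if $m_P\geq3$.
After a $C^1$-small perturbation that does not change the complement, $\cA$ is a singular symplectic curve in the sense of \cite[Section 2.2]{gol-sta}.

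\begin{lemma}\label{lem:scale}
Consider finitely many smoothly embedded spheres in the class $[\bC P^1]$, any two of which meet once and transversally.
Suppose that each sphere is holomorphic outside a compact subset of $\bC^2$ which contains no intersection point and near which the sphere is a graph $y=f(x)$.
Then, for small $t>0$, the map $(x,y)\mapsto(x,ty)$ takes these spheres to a symplectic line arrangement.
\end{lemma}

\begin{proof}
As $t\to0$, the compact pieces $y=tf(x)$ converge in $C^1$ to pieces of the line $y=0$. So all the spheres become symplectic.
Take $J$ to be the standard structure near the intersection points.
Elsewhere the spheres are disjoint symplectic surfaces, so $J$ extends to a compatible structure preserving their tangent planes.
\end{proof}

This rescaling does not change the complement, and we suppress it below.

All our examples consist of complex lines near each intersection point $P$.
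Let $\kappa_P\in\pi_1(U(\cA))$ be a generic Hopf fiber of a small sphere around $P$; it is defined up to conjugacy.
It commutes with a suitable meridian of each line through $P$.
If $x_H$ denotes the homology class of a meridian of $H$, then the class of $\kappa_P$ is $x_P=\sum_{H\ni P}x_H$.

\subsection{Holonomy Lie algebras and expansions}
Let $X$ be a connected space with the homotopy type of a finite complex, and let $G=\pi_1(X)$.
The \textit{holonomy Lie algebra} $\fh(X)$ is the free Lie algebra on $H_1(X)$ modulo the image of the map $H_2(X)\to\Lambda^2H_1(X)$ dual to the cup product.
It is graded, and functorial in $X$.
By \cite[Theorem 1.1 and Section 4.2]{sug}, $\fh(U(\cA))$ has the same presentation as in the complex case: the generators are the $x_H$, and the relations are
\begin{equation}\label{eq:hol}
\sum_{H\in\cA}x_H=0,\qquad [x_H,x_P]=0\quad(P\in H).
\end{equation}

Let $\fg=\bigoplus_{i\geq1}\fg_i$ be a graded Lie algebra.
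We write $\exp\fg$ for the group obtained from its degree completion by the Baker--Campbell--Hausdorff formula. Square roots exist and are unique in this group.
We write $\fg_{\leq r}$ for the quotient of $\fg$ by the degrees above $r$.
A homomorphism $\psi\colon G\to\exp\fg$ induces a linear map $H_1(X)\to\fg_1$, its \textit{linear part}.
The \textit{leading term} of an element $a\neq1$ of $\exp\fg$ is the non-zero component of $\log a$ of lowest degree.

\begin{definition}
An \textit{expansion} of $X$ is a homomorphism $G\to\exp\fh(X)$ whose linear part is the identity.
We define $\dep X$ as the supremum of those $r$ for which there is a homomorphism $G\to\exp\fh(X)_{\leq r}$ whose linear part is the identity.
\end{definition}

We use the following standard facts \cite{sul,dps,suc-wan}.
The relation space of $\fh(X)$ is the kernel of the commutator map $\Lambda^2H_1(X)\to(\gamma_2G/\gamma_3G)\otimes\bQ$.
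Hence $\fh(X)$ and $\dep X$ depend only on the Malcev Lie algebra of $G$.
An expansion exists if and only if $G$ is $1$-formal, and any expansion identifies $\exp\fh(X)$ with the Malcev completion of $G$.
If $X$ is formal, then $G$ is $1$-formal, and so $\dep X=\infty$.

\begin{lemma}\label{lem:lead}
Let $\psi\colon G\to\exp\fg$ be a homomorphism, and let $\psi(g)\neq1$ have leading term $\xi$.
If $g'$ commutes with a conjugate of $g$, then $\xi$ commutes with the degree one component of $\log\psi(g')$.
\end{lemma}

\begin{proof}
Conjugation does not change the leading term, so we may assume that $g'$ commutes with $g$.
The bracket in question is the component of degree $\deg\xi+1$ of $\log\psi([g,g'])=0$.
\end{proof}

We will combine this with the fact that, in a free Lie algebra, a non-zero element of degree one commutes only with its own multiples.

\section{Arrangements with at most eight lines}\label{sec:eight}

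\subsection{Combinatorial types}
In this subsection a \textit{type} is an abstract one: a finite set of lines, with a family of subsets of size at least two, called points, such that each pair of lines lies in exactly one point.
The \textit{Fano type} is the projective plane of order two.
The \textit{MacLane type} has eight lines $A_i,B_i$ $(i\in\bZ/3)$, $C,C'$, and its multiple points are
\[
P=A_0\cap A_1\cap A_2,\quad Q=B_0\cap B_1\cap B_2,\quad A_i\cap B_i\cap C,\quad A_i\cap B_{i+1}\cap C'.
\]
The next two lemmas are known from the classification of small matroids. We include short proofs.

\begin{lemma}\label{lem:types}
A type with $N\leq8$ lines, each containing at least three multiple points, is the Fano type or the MacLane type.
\end{lemma}

\begin{proof}
Clearly $N\geq7$. If $N=7$, all points are triple, and we get the Fano type.
Let $N=8$. The multiplicities along a line are $(3,3,3,2)$ or $(4,3,3)$.
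The lines through a quadruple point would contain eight triple points, each lying on two of the other four lines. This is impossible since $\binom42<8$.
So there are eight triple points, three on each line.

Fix one of them, $P$, and call its lines $A_i$. They contain six more triple points.
Let $Q$ be the remaining one, call its lines $B_i$, and let $C,C'$ be the last two lines.
Each of the six points lies on exactly one $A_i$, one $B_j$, and one of $C,C'$.
Thus $C$ and $C'$ define two disjoint matchings between the $A_i$ and the $B_j$. After relabelling, this is the MacLane type.
\end{proof}

To realize the MacLane type by complex lines, send $P$ and $Q$ to infinity and normalize $A_i=\{x=a_i\}$, $B_i=\{y=a_i\}$, $C=\{y=x\}$.
Then $C'$ is the graph of an affine map that permutes the $a_i$ cyclically.
So we may take $a_i=\omega^i$ or $a_i=\omega^{-i}$, where $\omega=e^{2\pi\sqrt{-1}/3}$.
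Hence there are exactly two realizations up to projective equivalence, and they are complex conjugate.

\begin{lemma}\label{lem:real}
A type with $N\leq8$ lines that does not contain the Fano type is realized by complex lines.
\end{lemma}

\begin{proof}
Let $R(T)\subset(\check{\bC P}{}^2)^N$ be the set of complex realizations of a type $T$, and put $d(T)=2N-\sum_P(m_P-2)$.
We show by induction on $N$ that $\dim R(T)\leq d(T)$, with equality if $T$ does not contain the Fano type. Here $\dim\emptyset=-\infty$.
For the Fano type $R(T)$ is empty, and for the MacLane type $\dim R(T)=8=d(T)$.

Otherwise some line $H$ contains $r\leq2$ multiple points. Let $T_0=T\setminus\{H\}$, so that $d(T)=d(T_0)+2-r$.
Let $Z$ be the set of realizations of $T_0$ together with a new line through these $r$ points.
If $r=2$, the two points lie on no common line of $T_0$, so the line joining them is indeed new.
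Therefore $\dim Z=\dim R(T_0)+2-r$.
Since $R(T)\subset Z$, the inequality follows for all types with $N$ lines.

In an element of $Z\setminus R(T)$, the new line passes through additional intersection points, so its type has a smaller value of $d$.
Thus $\dim(Z\setminus R(T))<d(T)$.
If $T$ does not contain the Fano type, then $\dim Z=d(T)$ by induction, and so $\dim R(T)=d(T)$.
\end{proof}

\subsection{The MacLane type}
We need two classical results.
The first is due to Gromov \cite{gro}, see also \cite[Chapter 9]{mcd-sal}.
Give $S^2\times S^2$ a product symplectic form with factors of equal area, and let $J$ be compatible with it.
Then the class of each factor is represented by a foliation by $J$-holomorphic spheres, and leaves of different foliations meet once, transversally.
Through three points, no two of which lie on a common leaf, there is a unique $J$-holomorphic sphere in the diagonal class, and it is embedded.
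(The only possible degeneration is a union of two leaves, which cannot contain the three points.)
All these spheres depend smoothly on $J$ and on the points.

The second is due to Brouwer, see \cite{fra}: an orientation-preserving homeomorphism of $\bR^2$ with a periodic point has a fixed point.

\begin{proposition}\label{prop:maclane}
The complement of a symplectic line arrangement of MacLane type is homeomorphic to the complement of a complex one.
\end{proposition}

\begin{proof}
Let $E$ be the $J$-holomorphic line through $P$ and $Q$.
The only other intersection point that it can contain is $C\cap C'$, and we avoid this by a small perturbation of $E$.
Blow up $P$ and $Q$ with the same small size, and blow down the proper transform of $E$ to a point $o$; see \cite[Section 3]{gol-sta} for these operations on singular symplectic curves.
We obtain $S^2\times S^2$ with factors of equal area, together with ten spheres that are $J_1$-holomorphic for some compatible $J_1$.
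The $A_i$ and the $B_i$ become leaves of the two foliations, and the two exceptional spheres become the leaves through $o$.
The lines $C$ and $C'$ become spheres through $o$ in the diagonal class.
The original complement is recovered by blowing up $o$ and removing the proper transforms of the ten spheres.

Join $J_1$ to the product complex structure $J_0$ by compatible structures $J_t$.
Move the three points $A_i\cap B_i$ along paths such that, for each $t$, no two of them lie on a common $J_t$-leaf. Generic paths have this property, since its failure has codimension two.
Let $A_i(t),B_i(t)$ be the leaves through these points.
Let $C(t)$ and $C'(t)$ be the spheres in the diagonal class through the points $A_i(t)\cap B_i(t)$ and $A_i(t)\cap B_{i+1}(t)$, respectively.

Each of $C(t),C'(t)$ meets every leaf once and positively, so it is the graph of an orientation-preserving homeomorphism between the two leaf spaces.
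Composing the homeomorphism of $C'(t)$ with the inverse of that of $C(t)$ gives a homeomorphism $h_t$ of $S^2$.
Its fixed points correspond to the points of $C(t)\cap C'(t)$, and it permutes the leaves $A_i(t)$ cyclically.
Since $[C]\cdot[C']=2$, there is a fixed point. Brouwer's theorem, applied to the complement of this point, gives a second one.
By positivity of intersections, $C(t)$ and $C'(t)$ therefore meet transversally in exactly two points for every $t$.
Neither point lies on any $A_i(t)$ or $B_i(t)$, because $C(t)$ and $C'(t)$ meet each of these leaves at different points.

Thus $o$ continues to a smooth path $o(t)\in C(t)\cap C'(t)$.
Adding the two leaves through $o(t)$, we obtain a smooth family of ten pairwise transverse spheres with constant incidences.
The spaces obtained by blowing up $o(t)$ and removing the proper transforms are then homeomorphic to each other.
For $t=0$ all curves are algebraic, and this space is the complement of a complex MacLane arrangement.
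\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main_eight}]
For the MacLane type, use Proposition \ref{prop:maclane} and the fact that the two complex realizations are conjugate.

Let $\cA$ have any other type.
It does not contain the Fano type, which has no topological realization \cite[Theorem 1.1]{rub-sta}.
By \cite[Proposition 5.1]{gol-sta}, a configuration with a unique equisingular symplectic isotopy class keeps this property when we add a transverse line through at most two of its singular points.
By Lemma \ref{lem:types} and induction on the number of lines, all symplectic realizations of the type of $\cA$ are equisingularly isotopic. Hence their complements are homeomorphic.
By Lemma \ref{lem:real}, one of them is complex.

In both cases formality follows from \cite{bri}.
\end{proof}

\section{Non-formal arrangements and infinite families}\label{sec:nine}

\subsection{Braiding the Pappus arrangement}
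Let $\varepsilon>0$ be small, and let $\delta=-\varepsilon^2+O(\varepsilon^5)$ be the small root of
\begin{equation}\label{eq:delta}
\varepsilon\delta^2+\delta+\varepsilon^2=0.
\end{equation}
With $\omega=e^{2\pi\sqrt{-1}/3}$, consider the nine complex lines
\[
L_{i,a}=\{X_i+\varepsilon\omega^aX_{i+1}+\delta\omega^{2a}X_{i+2}=0\}\qquad(i,a\in\bZ/3).
\]
The point $(\varepsilon\delta:\delta:\varepsilon)$ lies on $L_{0,1}$ and $L_{0,2}$, and by \eqref{eq:delta} also on $L_{1,0}$.
The arrangement is invariant under cyclic permutation of the coordinates and under $\operatorname{diag}(1,\omega,\omega^2)$.
So we obtain points
\begin{equation}\label{eq:triple}
P_{i,c}=L_{i,a}\cap L_{i,b}\cap L_{i+1,c}\qquad(\{a,b,c\}=\bZ/3).
\end{equation}
These nine points are distinct: $P_{i,c}$ is close to the vertex $X_i=X_{i+1}=0$, and its coordinates are non-zero, so it is moved by the diagonal matrix.
They account for all $27$ pairs of lines with different second indices.
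Three lines with the same second index are close to the coordinate triangle, so they are not concurrent.
Hence the $P_{i,c}$ are the only multiple points, and this is a Pappus arrangement.

In the coordinates $x=X_2/X_1$, $y=X_0/X_1$, the line $L_{0,a}$ is
\[
y=-\varepsilon\omega^a-\delta\omega^{2a}x.
\]
Let $D=\{|y|\leq2\varepsilon\}$.
For small $\varepsilon$, the other six lines miss the region $\{1\leq|x|\leq4\}\times D$.
The points $P_{0,c}$ have $|x|>4$, and the points $P_{2,c}$ have $|x|<1$.
We add $N-9$ generic complex lines close to $x=10$, which also miss this region.

Choose a smooth function $\chi\colon[0,\infty)\to[0,1]$ which is $0$ on $[2,3]$ and $1$ outside $[1,4]$, and replace $L_{0,a}$ by
\[
y=-\varepsilon\omega^a-\chi(|x|)\,\delta\omega^{2a}x.
\]
Since $4|\delta|<\varepsilon/2$, this is achieved by an isotopy in which the three graphs stay disjoint over $1\leq|x|\leq4$.

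Now let $\beta$ be a pure braid on three strands.
Represent it by smooth paths $b_a\colon[2,3]\to\operatorname{Int}D$ which are equal to $-\varepsilon\omega^a$ near both ends.
Inside
\[
W=\{2\leq|x|\leq3\}\times D,
\]
replace the annulus $y=-\varepsilon\omega^a$ by $y=b_a(|x|)$ for each $a$.
Call the result $\cA_\beta$.
No intersection point has changed, so the combinatorial type does not depend on $\beta$.
By Lemma \ref{lem:scale}, $\cA_\beta$ is a symplectic line arrangement.
For the trivial braid, $\cA_1$ is isotopic to the complex arrangement, so $U(\cA_1)$ has an expansion.

\subsection{The fundamental groups}
Put $G_\beta=\pi_1(U(\cA_\beta))$.
The space $U^\circ=U(\cA_\beta)\setminus\operatorname{Int}W$ does not depend on $\beta$.
Let $F$ be the fundamental group of $D$ minus the three points $-\varepsilon\omega^a$, based on $\partial D$.
It is free on meridians $g_0,g_1,g_2$ with $g_0g_1g_2=[\partial D]$.
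The discs at $x=2$ and $x=3$ give homomorphisms $\iota_-,\iota_+\colon F\to\pi_1(U^\circ)$, where the base points are joined by a segment in $[2,3]\times\partial D$.

The space $U(\cA_\beta)\cap W$ is the product of a circle with the complement of the braid in $[2,3]\times D$.
So the Seifert--van Kampen theorem gives
\begin{equation}\label{eq:vk}
G_\beta=\pi_1(U^\circ)\big/\big(\iota_+(g)=\iota_-(\beta(g))\text{ for all }g\in F\big),
\end{equation}
where $\beta$ acts on $F$ by the Artin action.

Let $\Pi$ be the quotient of $\pi_1(U^\circ)$ by the normal closure of the nine loops $\kappa_{P_{i,c}}$ and the meridians of the $N-9$ generic lines.

\begin{lemma}\label{lem:b1}
We have $\dim H_1(\Pi)\leq2$.
\end{lemma}

\begin{proof}
Since $W$ is a regular neighborhood of a circle, $\bC P^2\setminus\operatorname{Int}W$ is simply connected. Hence $H_1(U^\circ)$ is spanned by meridians.
Removing $\operatorname{Int}W$ cuts $L_{0,a}$ into two discs.
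Let $m_{0,a}\in H_1(\Pi)$ be the meridian of the disc $|x|\geq3$, and $m_{3,a}$ that of the disc $|x|\leq2$.
For $i=1,2$, let $m_{i,a}$ be the meridian of $L_{i,a}$.
By \eqref{eq:triple},
\[
m_{i,a}+m_{i,b}+m_{i+1,c}=0\qquad(i=0,1,2,\ \{a,b,c\}=\bZ/3).
\]
Thus the sums $s_i=\sum_am_{i,a}$ satisfy $s_{i+1}=-2s_i$.
Also $s_3=s_0$, since both are the class of $\partial D$.
So $9s_0=0$, and all $s_i$ vanish.
The relations now read $m_{i+1,c}=m_{i,c}$.
Therefore $H_1(\Pi)$ is spanned by three elements with sum zero.
\end{proof}

\subsection{Computation of the depth}
Let $\alpha$ be the full twist on the first two strands, and $\beta_1$ the full twist on the last two.
Define $\beta_{k+1}=[\alpha,\beta_k]$.
Pure braids act trivially on the abelianization of $F$, so by \cite{and} we have
\begin{equation}\label{eq:and}
g^{-1}\beta_k(g)\in\gamma_{k+1}F\qquad(g\in F).
\end{equation}

Let $\fl$ be the Lie algebra generated by $e_0,e_1,e_2$ with the single relation $e_0+e_1+e_2=0$. It is free of rank two.

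\begin{lemma}\label{lem:braid}
If $\rho\colon F\to\exp\fl_{\leq k+1}$ is a homomorphism with linear part $g_a\mapsto e_a$, then $\rho(g_2^{-1}\beta_k(g_2))\neq1$.
\end{lemma}

\begin{proof}
The restriction of $\rho$ to $\gamma_{k+1}F$ depends only on the linear part.
By \eqref{eq:and}, we may therefore assume that $\rho(g_0g_1g_2)=1$.

The braid $\alpha$ fixes $g_2$ and conjugates $g_0,g_1$ by $(g_0g_1)^{\pm1}$.
So, modulo $g_0g_1g_2$, it acts as conjugation by $g_2^{\mp1}$.
In the same way, $\beta_1$ acts as conjugation by $g_0^{\mp1}$.
Hence $\beta_k$ acts as conjugation by an element $w$ such that $\rho(w)$ has leading term $\pm(\operatorname{ad}e_2)^{k-1}e_0$.
Then $\log\rho(g_2^{-1}\beta_k(g_2))=\pm(\operatorname{ad}e_2)^ke_0\neq0$.
\end{proof}

\begin{proposition}\label{prop:depth}
For all $k\geq1$, we have $k\leq\dep U(\cA_{\beta_k})\leq k+1$.
\end{proposition}

\begin{proof}
By \eqref{eq:hol}, all the spaces $U(\cA_\beta)$ have the same holonomy Lie algebra $\fh$.
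By \eqref{eq:vk} and \eqref{eq:and}, there is an isomorphism $G_{\beta_k}/\gamma_{k+1}G_{\beta_k}\cong G_1/\gamma_{k+1}G_1$ preserving the classes of meridians.
Composing it with the truncation of an expansion of $U(\cA_1)$ proves the lower bound.

Suppose that there is a homomorphism $G_{\beta_k}\to\exp\fh_{\leq k+2}$ whose linear part is the identity.
By \eqref{eq:hol} and \eqref{eq:triple}, there is a Lie homomorphism $\fh\to\fl$ which sends the generator of $L_{i,a}$ to $e_a$, and those of the generic lines to $0$.
Consider the composite $G_{\beta_k}\to\exp\fl_{\leq k+2}$.

Let $g$ be one of the $\kappa_{P_{i,c}}$ or a meridian of a generic line.
Its image has no component of degree one, and a conjugate of $g$ commutes with a meridian of one of the lines $L_{j,a}$.
By Lemma \ref{lem:lead}, the image of $g$ cannot have a leading term of degree at most $k+1$.
So, after truncation, we obtain a homomorphism
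\[
\psi\colon\Pi\to\exp\fl_{\leq k+1}\quad\text{with}\quad\psi\circ\iota_+=\psi\circ\iota_-\circ\beta_k.
\]
The same construction, applied to an expansion of $U(\cA_1)$, gives
\[
\varphi\colon\Pi\to\exp\fl_{\leq k+1}\quad\text{with}\quad\varphi\circ\iota_+=\varphi\circ\iota_-.
\]

We claim that $\ker\varphi=\ker\psi$.
Let $\fm\subset\fl_{\leq k+1}\oplus\fl_{\leq k+1}$ be the Lie subalgebra generated by the elements $(\log\varphi(g),\log\psi(g))$ for $g\in\Pi$.
It is nilpotent of class at most $k+1$, and $\dim\fm/[\fm,\fm]\leq2$ by Lemma \ref{lem:b1}.
So $\fm$ is a quotient of $\fl_{\leq k+1}$.
Both projections $\fm\to\fl_{\leq k+1}$ are surjective, since the linear parts of $\varphi$ and $\psi$ are.
By counting dimensions, both are isomorphisms. This proves the claim.

It follows that $\varphi\circ\iota_-=\varphi\circ\iota_+=\varphi\circ\iota_-\circ\beta_k$.
This contradicts Lemma \ref{lem:braid} for $\rho=\varphi\circ\iota_-$.
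\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main_nine}]
Take $\cA^{(k)}=\cA_{\beta_{2k}}$.
By Proposition \ref{prop:depth}, the depths of the complements are finite and pairwise distinct.
So no complement is formal, and the Malcev Lie algebras are pairwise non-isomorphic.
\end{proof}

\section{A non-formal pseudoline arrangement}\label{sec:pseudo}

\subsection{Construction of the arrangement}
In affine coordinates $(\zeta,y)$, let $O$ be the point at infinity on the vertical lines.
The \textit{square} is the arrangement formed by the four \textit{sides}
\[
S_1\colon y=1+\zeta,\quad S_2\colon y=1-\zeta,\quad S_3\colon y=-1-\zeta,\quad S_4\colon y=-1+\zeta
\]
and the four \textit{axes} $\zeta=0,1,\infty,-1$ through $O$.
Any two sides meet on an axis: the pairs $12$ and $34$ on $\zeta=0$, the pair $24$ on $\zeta=1$, the pairs $14$ and $23$ on $\zeta=\infty$, and the pair $13$ on $\zeta=-1$.

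In a second plane with coordinates $(z,y)$, let $V_j=\{z=j\}$ for $1\leq j\leq4$, and let $V_5$ be the line at infinity. We again call their common point $O$.
Let $\Sigma$ be the set of the ten quadruples
\[
(j_1,j_2,j_3,j_4),\quad(j_2,j_3,j_4,j_1)\qquad(1\leq j_1<j_2<j_3<j_4\leq5).
\]
For each $s=(a,b,c,d)\in\Sigma$, we attach a square whose axes $0,1,\infty,-1$ are $V_a,V_b,V_c,V_d$.

First choose real numbers $w_1<w_2<w_3<w_4$, depending on $s$, and put $w_5=\infty$, so that some element of $\mathrm{PSL}_2(\bR)$ sends $(0,1,\infty,-1)$ to $(w_a,w_b,w_c,w_d)$.
This is possible since the cyclic orders agree.
Lift this element to a real projective transformation preserving $O$.
It takes the sides to the graphs of real affine functions $\ell_{s,1},\dots,\ell_{s,4}$.

Fix a large $R>4$.
Choose an increasing diffeomorphism $h_s$ of $\bR$ which is the identity outside $[-R,R]$, and which is a translation near $j$ with $h_s(j)=w_j$ for $1\leq j\leq 4$.
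Extend it to a diffeomorphism of $\bC$ by
\[
h_s(x+\sqrt{-1}u)=x+\chi_0(u)(h_s(x)-x)+\sqrt{-1}u,
\]
where $\chi_0\colon\bR\to[0,1]$ is smooth, even, compactly supported, and equal to $1$ on $[-1,1]$.
Choose real numbers $K_s$ with sufficiently large pairwise differences, and let $H_{s,i}$ be the closure in $\bC P^2$ of the graph
\[
y=\ell_{s,i}(h_s(z))+K_s(z-2R).
\]
Let $\cB$ consist of the five $V_j$ and the forty $H_{s,i}$.

The map $(z,y)\mapsto(h_s(z),\,y-K_s(z-2R))$ extends to a homeomorphism of $\bC P^2$.
Together with the projective transformation above, it identifies
\[
\cB_s=\{V_a,V_b,V_c,V_d,H_{s,1},\dots,H_{s,4}\}
\]
with the square. It preserves the pencil through $O$, and takes the upper half of the $z$-plane to the upper half of the $\zeta$-plane.

On $H_{s,i}$ we have $\operatorname{Im}y=m_{s,i}\operatorname{Im}z$, where $m_{s,i}=\ell_{s,i}'+K_s$.
For $s\neq s'$ these slopes differ, so $H_{s,i}$ and $H_{s',i'}$ can meet only over real $z$.
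There the difference of the two defining functions has nowhere vanishing derivative, and its unique zero is close to $2R$.
In particular:
\begin{equation}\label{eq:generic}
\text{a line of $\cB\setminus\cB_s$ meets $H_{s,i}$ in a point lying on no other line of $\cB_s$.}
\end{equation}
Thus any two members of $\cB$ meet once, at a real point near which both are complex lines.
By Lemma \ref{lem:scale}, $\cB$ is a symplectic line arrangement.
It is invariant under complex conjugation, and its real points form an arrangement $\cB_\bR$ of $45$ pseudolines.

\subsection{Relationship with the Salvetti complex}
Regard $\cB_\bR\setminus\{V_5\}$ as an arrangement in $\bR^2$.
Its \textit{affine Salvetti poset} consists of the pairs $(F,C)$, where $F$ is a face in the closure of a chamber $C$.
We have $(F,C)\leq(F',C')$ if $F'\subset\overline F$ and no pseudoline containing $F$ separates $C$ from $C'$.
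By \cite{del-fal}, the Salvetti complex of the oriented matroid is homotopy equivalent to the product of $S^1$ with the order complex of this poset.
The next proof is the usual nerve argument, as in \cite{par}.

\begin{proposition}\label{prop:sal}
The Salvetti complex of the oriented matroid of $\cB_\bR$ is homotopy equivalent to $S^1\times U(\cB)$.
\end{proposition}

\begin{proof}
For $H\in\cB\setminus\{V_5\}$, let $T_H\subset\bR^2$ be the line through the origin of slope $m_{s,i}$ if $H=H_{s,i}$, and the vertical one if $H=V_j$. Put
\[
U'=\{p+\sqrt{-1}v\in\bC^2\mid v\notin T_H\text{ whenever }p\in H\cap\bR^2\}.
\]
The spaces $U'$ and $U(\cB)$ coincide over the strip $|\operatorname{Im}z|<1$.
Both are fiber bundles over each open half-plane $\pm\operatorname{Im}z>0$.
Hence both are homotopy equivalent to their common part over the strip.

For a pair $(F,C)$, let $K(F,C)$ be the open convex cone of vectors $v$ such that, for all $H\supset F$, the vector $v$ lies on the same side of $T_H$ as $C$ does of $H$.
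To the right of a vertex, the non-vertical pseudolines through it are ordered by the slopes $m_{s,i}$.
So, for fixed $F$, these cones are exactly the components of $\bR^2\setminus\bigcup_{H\supset F}T_H$.

Compactify $\bR^2$ to a disc, which the pseudolines divide into a regular cell complex.
Let $\St(F)$ be the open star of the barycenter of $F$ in the barycentric subdivision.
It contains $F$, and it meets only those pseudolines that contain $F$.
Therefore the sets $\St(F)+\sqrt{-1}K(F,C)$ form an open cover of $U'$.
A family of them has a common point exactly when its indices form a chain in the affine Salvetti poset, and the intersection is then contractible.
The nerve theorem completes the proof.
\end{proof}

\subsection{Expansions on the pencil}
From now on, put $U=U(\cB)$ and $\fh=\fh(U)$. Let $G=\pi_1(U)$, based at a real point with $z=0$.
We assume that $U$ has an expansion $\theta$, and we will derive a contradiction.
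Let $\sigma$ denote the automorphism of a graded Lie algebra which is $(-1)^i$ in degree $i$.

\begin{lemma}\label{lem:even}
We can choose $\theta$ so that $\theta(\bar g)=\sigma(\theta(g))$ for all $g\in G$, where $\bar g$ is the complex conjugate of $g$.
\end{lemma}

\begin{proof}
Since $\theta$ is a Malcev completion, there is an involution $\sigma'$ of the completion of $\fh$ with $\theta(\bar g)=\sigma'(\theta(g))$.
Conjugation reverses meridians, so $\sigma'$ acts by $-1$ on $H_1(U)$.
Thus $n=\sigma\sigma'$ is pro-unipotent, and $\sigma n\sigma=n^{-1}$.
Its unique pro-unipotent square root $m$ satisfies $\sigma m\sigma=m^{-1}$.
Hence $m\sigma'=m\sigma n=\sigma m$, and we replace $\theta$ by $m\circ\theta$.
\end{proof}

Let $B=\bC P^1\setminus\{1,2,3,4,\infty\}$, and project $U\to B$ by $z$.
The Lie algebra $\ff=\fh(B)$ is generated by the classes $x_1,\dots,x_5$ of the meridians of $V_1,\dots,V_5$, with the single relation $\sum x_j=0$.

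The composite $G\to\exp\fh\to\exp\ff$ kills the meridians of each $H_{s,i}$.
Indeed, their images have no component of degree one, and by Lemma \ref{lem:lead}, applied with $g'=\kappa_P$ for $P=H_{s,i}\cap V_1$, a leading term would commute with $x_1$.
The quotient of $G$ by these meridians is $\pi_1(B)$.
So we obtain an expansion
\[
\theta_B\colon\pi_1(B)\to\exp\ff,
\]
which is compatible with conjugation in the sense of Lemma \ref{lem:even}.

Let $\mu_1,\dots,\mu_5\in\pi_1(B,0)$ be the meridians whose tails lie in the upper half-plane.
For a three-element set $T\subset\{1,\dots,5\}$, and for $s=(a,b,c,d)\in\Sigma$ with remaining index $e$, we define the quotients by ideals
\[
\ff_T=\ff/(x_j\mid j\notin T),\qquad\ff_s=\ff/(x_e,\ x_b-x_d).
\]
Both are free of rank two.

\begin{proposition}\label{prop:rel}
The expansion $\theta_B$ has the following properties.
\begin{enumerate}[(1)]
\item In $\exp\ff_T$, we have $\theta_B(\mu_j)=1$ for $j\notin T$.
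\item In $\exp\ff_s$, we have $\theta_B(\mu_e)=1$ and $\theta_B(\mu_a)^{1/2}\,\theta_B(\mu_b)\,\theta_B(\mu_c)^{1/2}=1$.
\end{enumerate}
\end{proposition}

For the proof we use the moduli space $M_{0,5}$ of five points on $\bC P^1$, labelled $0,\dots,4$.
We recall the structure of $\ft=\fh(M_{0,5})$ from \cite{koh,iha}.
It is generated by the classes $t_{ij}=t_{ji}$ of the loops in which the point $i$ circles the point $j$.
Forgetting the point $i$ induces a map $\pi_i$ from $\ft$ onto the free Lie algebra $\fh(M_{0,4})$ of rank two, and $\pi_i(t_{kl})\neq0$ if $i\notin\{k,l\}$.
The kernel of $\pi_i$ is the Lie algebra generated by the four $t_{ij}$ with the single relation $\sum_jt_{ij}=0$, so it is free.

\begin{lemma}\label{lem:cent}
A homogeneous element $\xi\in\ft$ of degree at least two which commutes with two different generators $t_{ij}$ and $t_{kl}$ is zero.
\end{lemma}

\begin{proof}
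We may assume $i\notin\{k,l\}$.
Then $\pi_i(\xi)$ commutes with $\pi_i(t_{kl})\neq0$, so $\pi_i(\xi)=0$.
Now $\xi$ commutes with $t_{ij}$ in the free Lie algebra $\ker\pi_i$, so $\xi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rel}]
(1) Choose a four-element set containing $T$.
For one of its two quadruples $s=(a,b,c,d)$, the set $T$ contains $a$ and $c$.
In the coordinates $(\zeta,y)$ of $\cB_s$, the axes indexed by $T$ are $0$, $\infty$ and one of $\pm1$.
By the symmetry $\zeta\mapsto-\zeta$ of the square, we may assume that they are $0,\infty,1$.
The map
\[
(\zeta,y)\mapsto(y,\ 1+\zeta,\ 1-\zeta,\ \infty,\ -1+\zeta)\in M_{0,5}
\]
is defined on the complement of these three axes and $S_1,S_2,S_4$.
It induces $\fh\to\ft$. Let $\psi\colon G\to\exp\ft$ be the composite with $\theta$.

Let $j\notin T$.
The linear part of $\psi$ sends the meridian of $V_j$ to $0$, and it sends the loops $\kappa_P$ for $P=V_j\cap S_2$ and $P=V_j\cap S_4$ to $t_{02}$ and $t_{04}$.
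By Lemmas \ref{lem:lead} and \ref{lem:cent}, $\psi$ kills the meridians of $V_j$.
A suitable cross-ratio of the last four points is $\zeta$.
So the composite of $\fh\to\ft$ with $\pi_0$ is identified with $\fh\to\ff\to\ff_T$, and (1) follows.

(2) This time we use the map
\begin{equation}\label{eq:map}
(\zeta,y)\mapsto(y,\ 1+\zeta,\ 1-\zeta,\ -1-\zeta,\ -1+\zeta)\in M_{0,5},
\end{equation}
which is defined on $U(\cB_s)$, and the resulting $\psi\colon G\to\exp\ft$.
A suitable cross-ratio of the last four points is $\zeta^2$.
So $\pi_0\circ\psi$ is identified with the composite $G\to\pi_1(B)\to\exp\ff_s$ given by $\theta_B$.

Let $M'$ be the space obtained from $U(\cB_s)$ by allowing $y=\infty$.
Then \eqref{eq:map} makes $M'$ the double cover of $M_{0,5}$ pulled back from
\[
\bC P^1\setminus\{0,\pm1,\infty\}\to\bC P^1\setminus\{0,1,\infty\}=M_{0,4},\qquad\zeta\mapsto\zeta^2.
\]
So $\Gamma'=\pi_1(M')$ has index two in $\Gamma=\pi_1(M_{0,5})$.
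It is the quotient of $G$ by $\kappa_O$ and the meridians of the lines of $\cB\setminus\cB_s$.

The images of these elements under $\psi$ have no component of degree one.
By \eqref{eq:generic} and Lemma \ref{lem:lead}, the leading term of the image of such a meridian would commute with $t_{01},\dots,t_{04}$.
The leading term of $\psi(\kappa_O)$ would commute with the classes $t_{24}$ and $t_{13}$ of the meridians of $V_b$ and $V_d$.
By Lemma \ref{lem:cent}, $\psi$ kills all these elements.
In particular, $\theta_B(\mu_e)=1$ in $\exp\ff_s$, and we may regard $\psi$ as a homomorphism on $\Gamma'$.

For $g\in\Gamma$, define $\Psi(g)=\psi(g^2)^{1/2}$.
Its degree one component is the class of $g$ in $H_1(M_{0,5})$.
Let $\Lambda\subset\Gamma'$ be the kernel of the map $\Gamma\to\pi_1(M_{0,4})$ which forgets the point $0$. It is the fundamental group of a four-punctured sphere.
We claim that
\begin{equation}\label{eq:conj}
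\psi(g^mng^{-m})=\Psi(g)^m\,\psi(n)\,\Psi(g)^{-m}\qquad(g\in\Gamma,\ n\in\Lambda,\ m\in\bZ).
\end{equation}
Conjugation by $g$ is trivial on $H_1(\Lambda)$, so it is unipotent on the Malcev Lie algebra of each $\Lambda/\gamma_r\Lambda$.
Hence, in each degree, the logarithms of both sides of \eqref{eq:conj} are polynomials in $m$.
They agree for all even $m$, and therefore for all $m$.

Move the base point within the upper half of the $\zeta$-plane into the first quadrant.
This quadrant is mapped homeomorphically onto the upper half-plane by $\zeta\mapsto\zeta^2$.
So $\mu_a,\mu_b,\mu_c$ are mapped to $\alpha_0^2,\alpha_1,\alpha_\infty^2$, where $\alpha_0,\alpha_1,\alpha_\infty$ are meridians in $\pi_1(M_{0,4})$ with $\alpha_0\alpha_1\alpha_\infty=1$.
Lift them to $\tilde\alpha_0,\tilde\alpha_1,\tilde\alpha_\infty\in\Gamma$ with product $1$.
By \eqref{eq:conj}, the element
\[
\Psi(\tilde\alpha_0)\,\Psi(\tilde\alpha_1)\,\Psi(\tilde\alpha_\infty)
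\]
commutes with $\psi(\Lambda)$.
It has no component of degree one, and a leading term would commute with $t_{01},\dots,t_{04}$.
So it equals $1$ by Lemma \ref{lem:cent}.
Applying $\pi_0$ gives the relation in (2).
\end{proof}

\subsection{A computation in degree three}
For $1\leq j\leq4$, the product $\mu_1\cdots\mu_j$ is represented by a circle through $0$ which is symmetric about the real axis. So conjugation inverts it.
By Lemma \ref{lem:even}, the logarithm of its image has no components of even degree.
Hence there is a unique linear map $D\colon\ff_1\to\ff_3$ such that
\[
\log\theta_B(\mu_1\cdots\mu_j)=(x_1+\dots+x_j)+D(x_1+\dots+x_j)+(\text{degree}\geq5)
\]
for $1\leq j\leq 4$. This also holds trivially for $j=0$ and $j=5$.
If $\theta_B(\mu_j)=1$ in a graded quotient of $\ff$, then $D(x_j)$ vanishes in that quotient.

Let $T=\{a<b<c\}$.
By Proposition \ref{prop:rel}\,(1), $D$ descends to a map $(\ff_T)_1\to(\ff_T)_3$.
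Since $\ff_T$ is free on $x_a,x_b$, this map has the form
\[
v\mapsto[E_T(v),[x_a,x_b]]
\]
for a unique endomorphism $E_T$ of $(\ff_T)_1$.
We define $\tau(T)=\tr E_T$.

\begin{proposition}\label{prop:24}
For every subset $I=\{j_1<j_2<j_3<j_4\}$ of $\{1,\dots,5\}$, we have
\[
\sum_{i=1}^4(-1)^{i-1}\tau(I\setminus\{j_i\})=\frac1{24}.
\]
\end{proposition}

\begin{proof}
Let $e$ be the remaining index. Put $\fg=\ff/(x_e)$ and $Y=\fg_1$.
Let $y_i\in Y$ be the image of $x_{j_i}$, so that $y_1+\dots+y_4=0$.
The vectors $p_i=y_1+\dots+y_i$ for $i=1,2,3$ form a basis of $Y$.
Define a linear map $D_I\colon Y\to\fg_3$ by letting $D_I(p_i)$ be the image of $D(x_1+x_2+\dots+x_{j_i})$.

We use six quotients of $\fg$: the four $\ff_T$ with $T\subset I$, and the two $\ff_s$ belonging to $I$.
In each of them $\theta_B(\mu_e)=1$ and $D(x_e)=0$, so $D$ and $D_I$ induce the same map from $Y$ to that quotient.

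\smallskip
\textit{Step 1: The conditions on $D_I$.}
By Proposition \ref{prop:rel}\,(1), $D_I(y_i)$ lies in the ideal $(y_i)$.
The two quotients $\ff_s$ are $\fg/(k)$ and $\fg/(k')$, where
\[
k=y_2-y_4=p_3+p_2-p_1,\qquad k'=y_1-y_3=p_1+p_2-p_3.
\]
In these quotients, the images of $\mu_{j_1},\dots,\mu_{j_4}$ are
\[
e^{a_1},\quad e^{-a_1}e^{a_2},\quad e^{-a_2}e^{a_3},\quad e^{-a_3},
\qquad\text{where } a_i=p_i+D_I(p_i)+(\text{degree}\geq5).
\]
The relations of Proposition \ref{prop:rel}\,(2) for $s=(j_1,j_2,j_3,j_4)$ and $s=(j_2,j_3,j_4,j_1)$ become
\[
e^{a_3}=e^{a_1/2}e^{-a_2}e^{a_1/2}\ \bmod(k),\qquad
e^{a_1}=e^{a_3/2}e^{-a_2}e^{a_3/2}\ \bmod(k').
\]
Recall that
\[
\log(e^{u/2}e^ve^{u/2})=u+v-\tfrac1{24}[u,[u,v]]+\tfrac1{12}[v,[v,u]]+(\text{degree}\geq5).
\]
Comparing components of degree three, we obtain
\begin{equation}\label{eq:harm}
\begin{split}
D_I(k)&\equiv\tfrac1{24}[p_1-2p_2,[p_1,p_2]]\ \bmod(k),\\
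D_I(k')&\equiv\tfrac1{24}[p_3-2p_2,[p_3,p_2]]\ \bmod(k').
\end{split}
\end{equation}

\smallskip
\textit{Step 2: A quadratic map.}
Normalize the determinant on $Y$ by $\det(p_1,p_2,p_3)=\det(y_1,y_2,y_3)=1$.
Define a bilinear map $\fg_3\times Y\to Y$ by
\[
[u,[v,w]]*y=\det(v,w,y)\,u-\tfrac13\det(u,v,w)\,y.
\]
This respects the Jacobi identity by Cramer's rule, so it is well defined.
The degree three part of the ideal $(y)$ is spanned by the elements $[y,[v,w]]$ and $[u,[y,w]]$.
Hence $\xi*y\in\bQ y$ for every $\xi\in(y)\cap\fg_3$.

Consider the quadratic map $\Phi(y)=D_I(y)*y$.
By Step 1, $\Phi(y_i)=\lambda_iy_i$ for some $\lambda_i\in\bQ$, and \eqref{eq:harm} gives
\[
\Phi(k)\equiv\tfrac1{24}(p_1-2p_2)\ \bmod\bQ k,\qquad
\Phi(k')\equiv-\tfrac1{24}(p_3-2p_2)\ \bmod\bQ k'.
\]
Since $y_1+y_3=-(y_2+y_4)$, the parallelogram law gives
\[
\Phi(k')-\Phi(k)=2(\lambda_1y_1-\lambda_2y_2+\lambda_3y_3-\lambda_4y_4).
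\]
Apply the linear form $y_i\mapsto(-1)^{i-1}$.
It vanishes on $k,k',p_2$ and takes the value $1$ on $p_1,p_3$.
We obtain $-\frac1{12}=2\sum\lambda_i$, that is,
\begin{equation}\label{eq:lambda}
\lambda_1+\lambda_2+\lambda_3+\lambda_4=-\tfrac1{24}.
\end{equation}

\smallskip
\textit{Step 3: Traces.}
Fix $i$ and put $T=I\setminus\{j_i\}$.
Let $m<n$ be the two smallest elements of $\{1,2,3,4\}\setminus\{i\}$.
Then $\det(y_m,y_n,y_i)=(-1)^{i-1}$, so in $\ff_T=\fg/(y_i)$ we have
\[
[v,w]=(-1)^{i-1}\det(v,w,y_i)\,[y_m,y_n]\qquad(v,w\in Y).
\]
Hence the image of any $\xi\in\fg_3$ in $\ff_T$ is $(-1)^{i-1}[\xi*y_i,[y_m,y_n]]$.

Let $M_i$ be the endomorphism $v\mapsto D_I(v)*y_i$ of $Y$.
It has the eigenvector $y_i$ with eigenvalue $\lambda_i$, and it induces $(-1)^{i-1}E_T$ on $Y/\bQ y_i$. Thus
\[
(-1)^{i-1}\tau(I\setminus\{j_i\})=\tr M_i-\lambda_i.
\]
Since $\sum y_i=0$, we have $\sum M_i=0$.
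Summing over $i$ and using \eqref{eq:lambda} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main_pseudo}]
Suppose that $U(\cB)$ has an expansion.
Multiply the identity of Proposition \ref{prop:24} for $I=\{1,\dots,5\}\setminus\{e\}$ by $(-1)^{e-1}$, and sum over $e=1,\dots,5$.
On the left, each $\tau(T)$ occurs twice with opposite signs, so the sum is $0$.
On the right, the sum is $\frac1{24}$.
This is a contradiction.

Hence $\pi_1(U(\cB))$ is not $1$-formal, and $U(\cB)$ is not formal.
An expansion of $S^1\times U(\cB)$ would give one of $U(\cB)$, by restricting to $\pi_1(U(\cB))$ and projecting to $\fh(U(\cB))$.
By Proposition \ref{prop:sal}, the fundamental group of the Salvetti complex is therefore not $1$-formal, and the complex is not formal.
\end{proof}

\end{document}
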